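\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\Cp{\mathbb{C}_p}
\def\TT{\mathbb{T}}
\def\W{\mathcal{W}}
\def\E{\mathcal{E}}
\def\Y{\mathcal{Y}}
\def\Ab{\mathcal{A}}
\def\OO{\mathcal{O}}
\def\M{\mathbf{M}}
\def\ov{\overline}
\def\vp{\varpi}
\def\ra{\rightarrow}
\def\Fil{\mathrm{Fil}}
\def\Sp{\operatorname{Sp}}
\def\Gal{\operatorname{Gal}}
\def\diag{\operatorname{diag}}
\def\dlog{\operatorname{dlog}}

\begin{document}
\title[Eigenvarieties over some unitary Shimura varieties]
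{A short construction of eigenvarieties over some unitary Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shen's theorem on the $n$-dimensional eigenvarieties of unitary Shimura varieties of signature $(1,n-1)\times(0,n)\times\cdots\times(0,n)$, including the classicality criterion and the Galois pseudo-character. Overconvergent forms are treated as germs along the ordinary Igusa tower, and forms of small slope are extended by the contraction principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Families of finite slope elliptic eigenforms go back to Hida and Coleman, and Coleman and Mazur assembled them into the eigencurve. For Siegel modular forms, Andreatta, Iovita and Pilloni \cite{AIP} obtained such families geometrically, from canonical subgroups and their Hodge--Tate maps. Shen \cite{Sh} carried their method over to the unitary Shimura varieties of Harris and Taylor \cite{HT}, when the local reflex field is $\Q_p$. The purpose of this paper is to give a simpler proof of his main theorem.

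There are two main routes to results of this kind. The first is taken by Shen and, for other PEL varieties, by Brasca \cite{Br}. It builds the families from Fargues' canonical subgroups \cite{Fa} and Banach sheaves on formal models. It proves classicality by the method of Buzzard \cite{Bu1} and Kassaei \cite{Kas}: one cuts the variety into regions, splits a Hecke correspondence on each region, forms a series there, and compares the series on the overlaps (\cite[\S5]{Sh}, \cite{BPS}). The second route uses perfectoid Shimura varieties and the Hodge--Tate period map; see \cite{CHJ}, and \cite{Zh} for a comparison with Shen's spaces. On this route Boxer and Pilloni \cite{BP} deduce classicality from slope bounds on cohomology with supports, and for modular curves Howe \cite{Ho} deduces it from completed cohomology.

Here is the theorem. The Shimura variety $X$, the fields $F$ and $L$ and the weight space $\W$ are introduced in section 2. The space $M^{\dag\kappa}$ of locally analytic overconvergent forms is defined in section 3, and the Hecke algebra $\TT=\TT^{K^p}\otimes\TT_p$ in section 4.

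\begin{theorem}[{\cite[Theorem 1.1]{Sh}}]\label{main}
There exist a rigid space $\E$ over $L$, a locally finite morphism $\E\ra\W$ and a homomorphism $\Theta:\TT\ra\OO(\E)$ with the following properties, where $\Theta_x$ denotes the value of $\Theta$ at $x\in\E(\ov L)$.
\begin{enumerate}
\item All irreducible components of $\E$ have dimension $n$.
\item For each $\kappa\in\W(\ov L)$, the map $x\mapsto\Theta_x$ is a bijection from the fiber of $\E$ over $\kappa$ to the set of finite slope eigensystems of $\TT$ in $M^{\dag\kappa}$.
\item Let $x$ lie over $\kappa=(k_1,\dots,k_n)\in\Z^{n-1}_+\times\Z$, and suppose that $\alpha_i=\Theta_x(U_i)$ satisfy
\begin{equation}\label{small}
v_p(\alpha_1)<k_{n-1}+k_n-n+1,\quad v_p(\alpha_i)<k_{n-i}-k_{n-i+1}+1\quad(2\leq i\leq n-1).
\end{equation}
Then $\Theta_x$ is the eigensystem of a form in $H^0(X,\omega^\kappa)\otimes\ov L$.
\item There is a continuous pseudo-character $\mathcal T:\Gal(\ov\Q/F)\ra\OO(\E)^{red}$ of dimension $n$ with $\mathcal T(\mathrm{Frob}_{\mathfrak l})=\Theta(T_{\mathfrak l})$ at every good place $\mathfrak l$ (see subsection 4.1). Its value at any point $x$ is the trace of a continuous semi-simple representation $\rho_x:\Gal(\ov\Q/F)\ra GL_n(\ov{k(x)})$.
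\end{enumerate}
\end{theorem}

The printed definition of $U_i$ for $i\geq2$ in \cite{Sh} contains two misprints, which we correct in Remark \ref{misprint}. The correction is necessary: Remark \ref{counter} shows that (3) is false with the printed normalization.

The proof rests on two observations. First, all computations with the weight can be made on the ordinary locus. They spread to a neighborhood by continuity, and the only input about the dynamics elsewhere is an elementary inequality for one-dimensional formal groups (Lemma \ref{degree}). Second, a form of small slope extends to $X$ by the contraction principle if one allows arbitrary bounded sections, with no continuity. The same contraction then shows that the extension is locally as close as we like to analytic sections, so it is analytic (Proposition \ref{extend}). Thus we need no formal Banach sheaves, no perfectoid spaces, no stratification, no splitting of correspondences and no Hartogs theorem. Canonical subgroups appear only in Proposition \ref{compare}, where we check that our spaces are those of \cite{Sh}. No result proved in \cite{Sh} is used.

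Several ingredients are borrowed. The description of forms as germs along the Igusa tower is used by Graham, Pilloni and Rodrigues Jacinto \cite{GPR} and by Graham, van Hoften and Howe \cite{GHH}. The trivialization \eqref{product} is a finite level analogue of the one in \cite{CHJ}. Lemma \ref{integral} is the integrality argument of Hida theory \cite{Hi}. Proposition \ref{algebraic} uses the first differential of the BGG complex, as in \cite{Jo} and \cite{AIP}. In Proposition \ref{extend}, the first step is Buzzard's, while the norm estimate and the appeal to Bartenwerfer's theorem follow Kassaei. Section 6 is the standard argument of Coleman--Mazur, Buzzard \cite{Bu2} and Chenevier \cite{Ch}.

Section 2 fixes the notation. Sections 3 and 4 treat overconvergent forms and Hecke operators. Section 5 proves classicality, and section 6 completes the proof of the theorem.

\section{Shimura varieties and automorphic vector bundles}

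\subsection{The unitary Shimura varieties}
The setting is that of \cite[\S2]{Sh}. Let $F=F^+E$, where $F^+$ is totally real and $E$ is imaginary quadratic with $p=uu^c$ split. Let $\vp=\vp_1,\dots,\vp_r$ be the primes of $F$ above $u$, and assume as in \cite{Sh} that $F_\vp=\Q_p$. Let $G$ be the unitary similitude group of \cite[I.7]{HT}. It is attached to a division algebra $B$ over $F$ of dimension $n^2\geq4$ which is split at $\vp$, and its signature is $(1,n-1)$ at one real place $\tau_0$ and $(0,n)$ at the others. Let $L/\Q_p$ be a finite extension containing all conjugates of $F$ and splitting all $B_{\vp_j}$. Identify $\ov L$ with $\mathbb C$ so that $\tau_0$ corresponds to $\vp$. Fix a sufficiently small level $K^p$ and principal congruence levels at $\vp_2,\dots,\vp_r$.

With level $GL_n(\Z_p)$ at $\vp$, the Shimura variety has a smooth projective model $\Y$ over $O_L$ with a universal abelian scheme $\Ab$. We recall three facts from \cite[III.4]{HT}.
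\begin{itemize}
\item Under Morita equivalence, $\Ab[\vp^\infty]$ and $\Ab[\vp^{c,\infty}]$ correspond to a $p$-divisible group $H$ of dimension $1$ and height $n$ and to its dual $H^D$.
\item For $j\geq2$, the group $\Ab[\vp_j^\infty]$ is \'etale and $\Ab[\vp_j^{c,\infty}]$ is multiplicative.
\item The formal neighborhood of an $\ov{\mathbb F}_p$-point of $\Y$ is the deformation space of $H$.
\end{itemize}
Let $X$ be the Shimura variety over $L$ with Iwahori level at $\vp$. It is the finite \'etale cover of $\Y_L$ which classifies full flags $\Fil_1\subset\cdots\subset\Fil_n=H[p]$.

We regard varieties over $L$ as Berkovich spaces. So $X$ is compact Hausdorff, and ``neighborhood'' has its topological meaning. In moduli descriptions, points take values in complete algebraically closed fields $C\supset L$. We normalize $v_p(p)=1$ and $|p|=p^{-1}$. When a single weight or eigenvalue is discussed, we enlarge $L$ to make it rational.

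\subsection{Automorphic vector bundles}
The weights at the places other than $\tau_0$ are fixed. They define a bundle $\omega^\tau$, built from the invariant differentials of the $\Ab[\vp_j^{c,\infty}]$ with $j\geq2$. For $\kappa\in\Z^{n-1}_+\times\Z$, that is for $k_1\geq\cdots\geq k_{n-1}$, put
\[\omega^\kappa=S^{(k_1,\dots,k_{n-1})}\omega_{H^D}\otimes\omega_H^{k_n}\otimes\omega^\tau,\]
where $S$ denotes the Schur functor. The model $\Y$ gives continuous metrics on these bundles.

Let $\M=GL_{n-1}\times GL_1$, with diagonal torus $T$ and upper and lower unipotent subgroups $N$ and $\ov N$. Let $P\ra X$ be the right $\M$-torsor of frames $\xi=(\xi_1,\dots,\xi_{n-1};\xi_n)$ of $(\omega_{H^D};\omega_H)$, and put $Q=P/N$. By algebraic induction, a section of $\omega^\kappa$ is a section $f$ of $\omega^\tau$ on $Q$ which is algebraic along the fibers and satisfies
\begin{equation}\label{weight}
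f(\xi t)=\kappa'(t)f(\xi),\qquad \kappa'=(-k_{n-1},\dots,-k_1,-k_n),
\end{equation}
for $t\in T$. (The last sign is opposite in \cite{Sh}, which amounts to letting $GL_1$ act on $\xi_n$ by the inverse.) The weight space $\W$ parameterizes the continuous characters of $T(\Z_p)$. It is a finite union of open polydiscs of dimension $n$, and $\kappa\mapsto\kappa'$ extends to it.

\subsection{The degree function}
A point $x\in X(C)$ gives a group $H$ over $O_C$. Choose a coordinate $z$ on its formal group $H^0$. For a torsion point $a\in H(O_C)$, put $\nu(a)=v_p(z(a))$ if $a\in H^0$ and $\nu(a)=0$ otherwise. Then $\nu(a+b)\geq\min(\nu(a),\nu(b))$. For a finite subgroup $J$, put
\[\deg J=\sum_{a\in J\setminus0}\nu(a).\]
On formal groups, $H\ra H/J$ is a power series whose zeros are simple and are the $z(a)$ with $a\in J\cap H^0$. By Weierstrass preparation, $\omega_{H/J}\ra\omega_H$ therefore has norm $p^{-\deg J}$. In particular degrees add when isogenies are composed, and $\deg H[p]=1$.

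Put $d(x)=\deg\Fil_1\in[0,1]$. As $p^{-d}$ is the norm of a map of line bundles, $d$ is continuous, and
\[X(v)=\{x\in X:\ d(x)\geq1-v\}\]
is a compact analytic domain for rational $v\in[0,1]$. The equality $d=1$ means that $\nu$ vanishes on $H[p]\setminus\Fil_1$. Thus $X(0)$ is the locus where $H$ is ordinary and $\Fil_1=H^0[p]$. For a space $V$ over $X$, write $V(v)$ for the preimage of $X(v)$. If $V$ is compact, every neighborhood of $V(0)$ contains $V(v)$ for some $v>0$.

\begin{lemma}\label{degree}
Let $J\subset H[p]$ satisfy $J\cap\Fil_1=0$. Let $d$ be the degree of $\Fil_1$ and $d'$ that of its image in $H/J$. Then $d'\geq d$. If $J\oplus\Fil_1=H[p]$, then
\[\deg J=1-d'\qquad\text{and}\qquad d'\geq\min\bigl(2d,\tfrac{1+d}2\bigr).\]
\end{lemma}
\begin{proof}
With $a$ running over $\Fil_1\setminus0$ and $b$ over $J\setminus0$, we have
\[d'=\deg(\Fil_1+J)-\deg J=d+\sum_{a,b}\nu(a+b),\]
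and $\sum_{a,b}\nu(a+b)\geq\sum_{a,b}\min(\nu(a),\nu(b))\geq\min(d,\deg J)$. If $J\oplus\Fil_1=H[p]$, this gives $d'=1-\deg J$ and $d'\geq d+\min(d,1-d')$.
\end{proof}

\section{Overconvergent automorphic forms}

\subsection{Igusa frames and their neighborhoods}
Let $x\in X(0)$. Choose a basis $e_1,\dots,e_{n-1}$ of $T_pH^{et}=\operatorname{Hom}((H^D)^0,\mu_{p^\infty})$ such that $e_1,\dots,e_j$ span $\Fil_{j+1}/\Fil_1$ modulo $p$ for all $j$. Choose also an isomorphism $e_n:H^0\simeq\mu_{p^\infty}$. We call $(\dlog e_1,\dots,\dlog e_{n-1};\dlog e_n)$ an \emph{Igusa frame}. The Igusa frames at $x$ form one orbit of the Iwahori subgroup $I\subset\M(\Z_p)$. Let $Z\subset Q$ be the image of the set of all Igusa frames.

For rational $w\geq1$, let $\M_w$ be the affinoid group $\{g\in\M:|g-1|\leq p^{-w}\}$, and put $I_w=I\M_w$. Gaussian elimination gives $I_w=\ov N_wT_wN_w$, where the factors are the intersections of $\ov N$, $T$ and $N$ with $I_w$. The entries of $\ov N_w$ below the diagonal range over $p\Z_p+p^wO_C$.

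\begin{lemma}\label{frame}
For each $m\geq1$ there are a finite \'etale Galois cover $X'\ra X$ and a frame $s$ on some $X'(v)$, $v>0$, whose value at every point of $X'(0)$ is congruent modulo $p^m$ to an Igusa frame.
\end{lemma}
\begin{proof}
Since $\det\omega_\Ab$ is ample, a power of the Hasse invariant lifts to $\Y$. The lift is invertible on an affine open $\operatorname{Spec}R$, whose $p$-adic completion $\operatorname{Spf}\widehat R$ is the ordinary locus. The choices of $(e_1,\dots,e_n)$ modulo $p^m$, without the condition on the flag, form a finite \'etale cover of $\operatorname{Spf}\widehat R$. On this cover, $\dlog$ gives bases of $\omega_{H^D}/p^m$ and $\omega_H/p^m$. They lift to bases of $\omega_{H^D}$ and $\omega_H$ because the cover is affine.

Let $X'$ trivialize $H[p^m]$ and $H^D[p^m]$. On $X'(0)$ we can choose $(e_1,\dots,e_n)$ modulo $p^m$ compatibly with the flag. Pulling back the lifted bases, we get a frame on $X'(0)$ with the required congruence. Now $X'(0)$ is open and closed in the ordinary locus of $X'$, and $R$ is dense in $\widehat R$. So this frame can be approximated to within $p^{-m}$ by algebraic sections on the preimage of $\operatorname{Spec}R[1/p]$. These sections form a frame on a neighborhood of $X'(0)$.
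\end{proof}

\begin{lemma}\label{spread}
Let $V$ be a compact analytic space over $X$ and $g:V\ra\M$ a morphism. Suppose that $g(V(0))\subset\M_{w'}\Sigma$, where $\Sigma\subset\M(\Q_p)$ and $w'>w$. Then $g(V(v))\subset\M_w\Sigma$ for some $v>0$.
\end{lemma}
\begin{proof}
The set $\M_w\Sigma$ is a neighborhood of $\M_{w'}\Sigma$, so its preimage is a neighborhood of $V(0)$.
\end{proof}

Given $w$, take $X'$ and $s$ as in Lemma \ref{frame} with $m\geq w+n$, and let $\Gamma$ be the Galois group. Define
\[D(v,w)=\text{the image of } X'(v)\times I_w\ra Q,\quad(x,g)\mapsto s(x)g.\]
In this notation $v>0$ is always taken small enough in terms of $w$. By Lemma \ref{spread}, we then have $\gamma^*s\in sI_w$ for all $\gamma\in\Gamma$. Hence
\begin{equation}\label{product}
D(v,w)\times_XX'\simeq X'(v)\times\ov N_w\times T_w.
\end{equation}
By the same lemma, two choices of $(X',s)$ give the same $D(v,w)$ for small $v$. By \eqref{product}, $D(v',w')$ lies in the interior of $D(v,w)$ for $w'>w$ and small $v'<v$. The sets $D(v,w)$ are compact. Their intersection is $Z$, because over $X(0)$ we may replace $s$ by an Igusa frame and $\bigcap_w\ov N_wT_w=\ov N(p\Z_p)T(\Z_p)$. So \emph{they form a basis of neighborhoods of $Z$.}

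\subsection{The spaces $M^{\dag\kappa}$}
Let $\kappa:\Sp A\ra\W$ be a morphism from a reduced affinoid. For large $w$ it is \emph{$w$-analytic}: the character $\kappa'$ extends to an analytic character of $T_w$ with coefficients in $A$.

\begin{definition}
Let $M_A(v,w)$ be the Banach $A$-module of sections of $\omega^\tau$ on $D(v,w)\times\Sp A$ which satisfy \eqref{weight} for $t\in T_w$. Let $M_A^\dag=\varinjlim_{v\ra0,\,w\ra\infty}M_A(v,w)$ be the module of their germs along $Z$. For a single weight $\kappa$ we write $M_\kappa(v,w)$ and $M^{\dag\kappa}$.
\end{definition}

\begin{proposition}\label{compare}
$M^{\dag\kappa}$ is the space $M^{\dag\kappa}(X)$ of \cite[\S3.2]{Sh}.
\end{proposition}
\begin{proof}
That space is defined by the same limit, with $D(v,w)$ replaced by a domain $\mathcal{IW}^{0+}_w\subset Q$ lying over a small neighborhood of $X(0)$. We unwind its definition. Fix $w'>w$. On a finite \'etale cover of a small neighborhood, one trivializes the duals of the canonical subgroups of $H^D$ and $H$, compatibly with the flag. On each of finitely many affinoids covering it, the Hodge--Tate images modulo $p^{w'}$ of the basis vectors lift to a frame $\sigma$. Then $\mathcal{IW}^{0+}_w$ is the union of the images of the $\sigma I_w$.

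Over $X(0)$ the canonical subgroups are the connected parts and the Hodge--Tate map is $\dlog$. So there $\sigma$ is congruent to an Igusa frame modulo $p^{w'}$. Lemma \ref{spread} gives $\sigma\in sI_w$ over $X(v)$ for small $v$, and then $\mathcal{IW}^{0+}_w|_{X(v)}=D(v,w)$.
\end{proof}

\begin{lemma}\label{banach}
\begin{enumerate}
\item $M_A(v,w)$ is a direct summand of an orthonormalizable Banach $A$-module, and its formation commutes with base change in $A$.
\item The restriction $M_A(v,w)\ra M_A(v/2,w+1)$ is compact.
\item If $f\in M_\kappa(v,w)$ vanishes on $Z(\Cp)$, it vanishes on $D(v',w)$ for some $v'>0$. In particular $\|f\|=\sup_{Z(\Cp)}|f|$ is a norm on $M^{\dag\kappa}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{product},
\[M_A(v,w)=\bigl(H^0(X'(v)\times\ov N_w,\omega^\tau)\,\widehat\otimes_LA\bigr)^\Gamma\]
for a continuous $A$-linear action of the finite group $\Gamma$. Every Banach space over $L$ is orthonormalizable for an equivalent norm, so averaging over $\Gamma$ gives (1). It also gives (2), because $X'(v/2)\times\ov N_{w+1}$ is relatively compact in $X'(v)\times\ov N_w$.

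For (3), note that $\ov N(p\Z_p)$ is Zariski dense in $\ov N_w$. So $f$ vanishes over $X'(0)$. By the identity theorem it vanishes over every connected component of $X'(v)$ which meets $X'(0)$, and these components form a neighborhood of $X'(0)$.
\end{proof}

\section{Hecke operators}

A Hecke correspondence is finite \'etale over $X$ on both sides. It attaches to a point $x$ finitely many points $y$, each with an isogeny $\pi:\Ab_x\ra\Ab_y$. Given $t\in T(\Q_p)$, we lift it to $P$ and to $Q$ by $(x,\xi)\mapsto(y,\xi_y)$, where $\pi^*\xi_y=\xi t$. On sections of $\omega^\tau$ we get the operator
\begin{equation}\label{hecke}
f\longmapsto\Bigl((x,\xi)\mapsto\sum_y\pi^*f(y,\xi_y)\Bigr),
\end{equation}
which commutes with $T$. If the lift sends $Z$ into $Z$, it sends small neighborhoods of $Z$ into any given one, and so it acts on $M_A^\dag$. We use the same letter for an operator and its correspondence.

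\subsection{Hecke operators away from $p$}
Here we take $t=1$. An isogeny of degree prime to $p$ preserves Igusa frames and metrics. So each double coset acts on $M_A^\dag$, and has norm at most $1$ on $(M^{\dag\kappa},\|\cdot\|)$. Let $\TT^{K^p}$ be the tensor product of the spherical Hecke algebras at the primes $l\neq p$ where $K^p$ is hyperspecial. Call a place $\mathfrak l$ of $F$ \emph{good} if it lies over such a prime $l$ which splits in $E$. Then $GL_n(F_{\mathfrak l})$ is a direct factor of the kernel of the similitude in $G(\Q_l)$, and $T_{\mathfrak l}$ denotes the double coset of $\diag(\vp_{\mathfrak l},1,\dots,1)$ for a uniformizer $\vp_{\mathfrak l}$. The good places have density one.

\subsection{Hecke operators at $p$}
Let $1\leq i\leq n-1$. For the correspondence $U_i$, the points $y$ are indexed by the complements $J$ of $\Fil_i$ in $H[p]$. One has $H_y=H/J$, and the $j$-th step of its flag is the image of $\Fil_j$ for $j\leq i$ and of $\Fil_j+p^{-1}(\Fil_j\cap J)$ for $j>i$. The isogeny $\pi$ is the projection on $H$. On $H^D$ it is dual to the isogeny $\pi':H/J\ra H$ with $\pi'\pi=p$. At the other primes above $p$ it is given by central elements and is an isomorphism on the $\Ab[\vp_j^{c,\infty}]$, so $\pi^*$ is an isometry on $\omega^\tau$. We take
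\[t_i=\diag(p1_{i-1},1_{n-i};1),\]
and define the operator $U_i$ as $p^{i-n}$ times \eqref{hecke}. These operators commute, as do the Iwahori double cosets which define them. They generate $\TT_p$. Put $U=U_1\cdots U_{n-1}$. An eigensystem has \emph{finite slope} if it does not vanish on $U$.

\begin{remark}\label{misprint}
For $i=1$ this is the operator of \cite[\S4.2]{Sh}. For $i\geq2$, the printed text rescales $n-i$ vectors of the frame instead of $i-1$, and has the factor $p^{-in}$ instead of $p^{i-n}$. Both appear to be carried over from the Siegel case. Lemma \ref{igusa} shows that $i-1$ is the only number for which $Z$ is preserved. For the factor, see Remark \ref{counter}.
\end{remark}

By Lemma \ref{degree}, each $U_i$ sends $X(v)$ into itself for all $v$, and $U_1$ sends $X(v)$ into $X(v/2)$ for $v\leq1/2$.

\begin{lemma}\label{igusa}
Let $\xi$ be an Igusa frame at $x\in X(0)$ and let $y\in U_i(x)$. Then $(\xi u)_y$ is an Igusa frame for some $u\in N(\Z_p)$. In particular $U_i$ preserves $Z$, and $\TT$ acts on $M_A^\dag$.
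\end{lemma}
\begin{proof}
The image of $J$ in $H^{et}[p]$ is a complement of $\langle e_1,\dots,e_{i-1}\rangle$. After changing the basis by some $u\in N(\Z_p)$, it is $\langle e_i,\dots,e_{n-1}\rangle$. Moreover $\pi$ identifies $H^0$ with $H_y^0$. Then
\[e'=(e_1,\dots,e_{i-1},p^{-1}e_i,\dots,p^{-1}e_{n-1};e_n)\]
defines an Igusa frame $\xi'$ at $y$. Since $\pi'$ is multiplication by $p$ in these terms, $\pi^*\xi'=\xi ut_i$.
\end{proof}

\begin{proposition}\label{attract}
Fix $w$, and let $v$ be small. Then $U$ sends $D(v,w)$ into $D(v/2,w+1)T_w$. For any $(v',w')$, some power of $U$ sends $D(v,w)$ into $D(v',w')T_w$.
\end{proposition}
\begin{proof}
The lift of $U$ is defined by $t=t_1\cdots t_{n-1}=\diag(p^{n-2},\dots,p,1;1)$. As $t_iN(\Z_p)t_i^{-1}\subset N(\Z_p)$, Lemma \ref{igusa} also holds for $U$. Pull the correspondence back to $X'$ on both sides, and write $\pi^*s(y)=s(x)g$. Here $g$ is a morphism to $\M$ from a finite cover of $X(v)$. Over $X(0)$ we have
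\[g\in I_mtI_m\subset\M_{m-n+2}\,ItI.\]
By Lemma \ref{spread}, $g\in I_wtI$ over $X(v)$ for small $v$. For $h\in I_w$, the frame $s(x)h$ is sent to $s(y)g^{-1}ht$, and
\[g^{-1}ht\in I\,t^{-1}I_wt\subset I\,\ov N_{w+1}T_wN.\]
Since $y\in X(v/2)$, this proves the first claim. For the second, choose an integer $a\geq0$ with $w+a\geq w'$. A power of $U$ sends $D(v,w)$ into $D(v'',w)$ with $v''$ as small as we like. Now apply the first claim for $w,w+1,\dots,w+a-1$ in turn.
\end{proof}

\begin{corollary}\label{compact}
Let $\kappa$ be $w$-analytic and $v$ small. Then $U$ is a compact operator on $M_A(v,w)$. If $R\in A[z]$ and $R(0)\in A^\times$, the kernel of $R(U)$ on $M_A(v,w)$ maps isomorphically to its kernel on $M_A^\dag$.
\end{corollary}
\begin{proof}
For $w'\geq w$, an element of $M_A(v',w')$ extends uniquely to $D(v',w')T_w$ by \eqref{weight}. So $U$ factors through the compact map of Lemma \ref{banach}(2), and some power of $U$ factors through the restriction to any given $M_A(v',w')$. Hence every element of the kernel or the cokernel of $M_A(v,w)\ra M_A^\dag$ is killed by a power of $U$. Thus $R(U)$ is bijective on this kernel and this cokernel, which gives the last claim.
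\end{proof}

\begin{lemma}\label{integral}
We have $\|U_if\|\leq\|f\|$ for all $f\in M^{\dag\kappa}$.
\end{lemma}
\begin{proof}
Fix $(x,\xi)\in Z(\Cp)$, and sort the subgroups $J$ into classes by their image in $H^{et}[p]$. Each class has $p^{n-i}$ members. It suffices to bound its contribution to \eqref{hecke} by $|p|^{n-i}\|f\|$. Choose the bases $e$ and $e'$ for the class as in Lemma \ref{igusa}.

The connected-\'etale sequence splits uniquely over $\ov{\mathbb F}_p$, so all $J$ in the class have the same special fiber. Hence the points $y$ lie over one residue disc $\Delta$ of $\Y$. On $\Delta$, \'etale and multiplicative $p$-divisible groups are constant. Therefore $e'$ defines an analytic section $\Delta\ra Z\subset Q$ through all the $(y,\xi_y)$. For the same reason $\omega^\tau$ is constant on $\Delta$, and $\pi^*$ on it does not depend on $J$.

By Serre--Tate theory \cite[Theorem 2.1]{Ka}, $\Delta$ is the polydisc $|q_j-1|<1$ ($1\leq j\leq n-1$), where $q_j$ is the class of the connected-\'etale extension along $e_j'$; and an isogeny lifts from the special fiber exactly when it respects these classes. So the points $y$ are the solutions of
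\[q_j=q_j(x)\quad(j<i),\qquad q_j^p=q_j(x)\quad(j\geq i),\]
where the $q_j(x)$ are the coordinates of $x$ in the basis $e$. Along the section, $f$ is a power series in the $q_j-1$ with coefficients of norm at most $\|f\|$. Since $\sum_{\zeta^p=1}(\zeta q-1)^a\in p\Z[q]$ for all $a\geq0$, each of the $n-i$ sums over $p$-th roots contributes a factor $p$.
\end{proof}

\section{Analytic continuation and classicality}

In this section $\kappa\in\Z^{n-1}_+\times\Z$.

\begin{theorem}\label{classical}
Let $f\in M^{\dag\kappa}$ be a generalized eigenvector of each $U_i$, with eigenvalues $\alpha_i$ satisfying \eqref{small}. Then $f$ is the germ of an element of $H^0(X,\omega^\kappa)$.
\end{theorem}

We extend $f$ first along the fibers of $Q\ra X$ and then along the base.

\begin{proposition}\label{algebraic}
Such an $f$ comes from $H^0(X(v),\omega^\kappa)$ for some $v>0$.
\end{proposition}
\begin{proof}
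Algebraic weights are $1$-analytic, so $f\in M_\kappa(v,1)$ by Corollary \ref{compact}. Pull $f$ back to $P$, where $\mathfrak m=\operatorname{Lie}\M$ acts by right differentiation. Then $f$ is a highest weight vector of weight $\kappa'$. For $2\leq i\leq n-1$, let $\partial_i\in\mathfrak m$ be the matrix unit in position $(i,i-1)$, and put $c_i=\kappa'_{i-1}-\kappa'_i=k_{n-i}-k_{n-i+1}$. By the usual $\mathfrak{sl}_2$ relations, $\partial_i^{c_i+1}f$ is killed by $\operatorname{Lie}N$. So it is an overconvergent form of another algebraic weight. From $t_i^{-1}\partial_it_i=p\partial_i$ we get
\begin{equation}\label{commute}
U_i\,\partial_i^{c_i+1}=p^{-c_i-1}\partial_i^{c_i+1}U_i.
\end{equation}
Thus $\partial_i^{c_i+1}f$ is killed by a power of $U_i-p^{-c_i-1}\alpha_i$, and $|p^{-c_i-1}\alpha_i|>1$. By Lemma \ref{integral} its germ is zero. By Lemma \ref{banach}(3) it vanishes on $D(v,1)$ after we shrink $v$.

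Let $V$ be the irreducible representation of $\M$ with highest weight $\kappa'$ and highest weight vector $e$. As an $\mathfrak m$-module it is defined by the highest weight relations and the relations $\partial_i^{c_i+1}e=0$ \cite[Theorem 21.4]{Hu}. So there is a linear map $\phi:V\ra H^0(X'(v),\omega^\tau)$ with $\phi(ue)=(uf)\circ s$ for all $u$ in the enveloping algebra. The functions $f(s(x)g)$ and $\phi(ge)(x)$ have the same Taylor series at $g=1$ and the same equivariance under $T_1N$. They agree because $\ov N_1$ is a single polydisc. Hence $f$ is algebraic along the fibers over $X'(v)$. Its algebraic extension is unique, so it descends to $X(v)$.
\end{proof}

A \emph{rough section} of $\omega^\kappa$ is an arbitrary choice of a vector $\varphi(x)\in\omega^\kappa\otimes\mathcal H(x)$ at each point $x$ of the Berkovich space $X$. For $\eta>0$, call it \emph{$\eta$-analytic} if each point has a neighborhood on which $|\varphi-h|\leq\eta$ for some analytic section $h$. The next lemma is a form of Kassaei's gluing lemma \cite{Kas}.

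\begin{lemma}\label{glue}
A rough section which is $\eta$-analytic for all $\eta>0$ is analytic.
\end{lemma}
\begin{proof}
We may work with functions on a smooth affinoid $S$. Let $\check\OO$ be the sheaf of functions of absolute value less than $1$. Bartenwerfer \cite[Theorem 2]{Ba} proved that $H^1(S,\check\OO)$ is killed by some $c\in O_L\setminus0$. Given $r$, choose a finite affinoid cover of $S$ and analytic functions $h_a$ on its members with $|\varphi-h_a|<|p^r|$. Then $h_a-h_b=u_a-u_b$ for analytic functions $u_a$ with $|u_a|<|p^r/c|$. The $h_a-u_a$ glue to an element of $\OO(S)$ within $|p^r/c|$ of $\varphi$. Since $\OO(S)$ is complete for the supremum norm, $\varphi\in\OO(S)$.
\end{proof}

\begin{proposition}\label{extend}
Put $k=k_{n-1}+k_n$ and let $v_p(\alpha)<k-n+1$. Let $v>0$, $f\in H^0(X(v),\omega^\kappa)$ and $g\in H^0(X,\omega^\kappa)$ satisfy $U_1f-\alpha f=g$ on $X(v)$. Then $f$ extends to $X$.
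\end{proposition}
\begin{proof}
\emph{The estimate.} Since $t_1=1$, we have $U_1\varphi(x)=p^{1-n}\sum_y\pi^*\varphi(y)$, and this makes sense for rough sections. On $\omega_H$, the map $\pi^*$ has norm $p^{-\deg J}=p^{-(1-d(y))}$. On $H^D$, the kernel of $\pi$ is the Cartier dual of $H[p]/J$, a group of order $p$ and degree $d(y)$. The degrees of a group of order $p$ and of its dual add up to $1$ \cite{TO}. So $\pi^*$ is integral on $\omega_{H^D}$, and its determinant has norm $p^{-(1-d(y))}$. As $S^{(k_1,\dots,k_{n-1})}$ is a polynomial functor twisted by $\det^{k_{n-1}}$, the norm of $\pi^*$ on $\omega^\kappa$ is at most $p^{-k(1-d(y))}$.

We may assume $v<1$. Choose a rational number $0<\varepsilon<1-v$ so small that
\[\lambda=\max_{0\leq a\leq2\varepsilon}p^{\,v_p(\alpha)+n-1-k(1-a)}<1,\]
and put $\Phi(\varphi)=\alpha^{-1}(U_1\varphi-g)$. If $\varphi_1$ and $\varphi_2$ agree at all $y\in U_1(x)$ with $d(y)\geq2\varepsilon$, then
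\begin{equation}\label{contract}
|\Phi(\varphi_1)-\Phi(\varphi_2)|(x)\leq\lambda\max_{y\in U_1(x)}|\varphi_1-\varphi_2|(y).
\end{equation}

\emph{A rough extension.} By Lemma \ref{degree}, $U_1$ preserves the compact domain $\{d\geq\varepsilon\}$, and some power $U_1^j$ sends it into $X(v)$. So $\Phi^j(f)$ extends $f$ analytically to this domain and is fixed by $\Phi$. We call it $f$ again. The bounded rough sections on $X$ which equal $f$ on $\{d\geq\varepsilon\}$ form a nonempty complete metric space. It is preserved by $\Phi$, which is a contraction on it by \eqref{contract}. Let $\varphi$ be the unique fixed point.

\emph{The extension is analytic.} Being bounded, $\varphi$ is $\eta$-analytic for some $\eta$ (take $h=0$). By Lemma \ref{glue} it suffices to show that if $\varphi$ is $\eta$-analytic, then it is $\lambda\eta$-analytic.

Fix $x\in X$. Choose pairwise disjoint open neighborhoods $V_y$ of the finitely many points $y\in U_1(x)$, and an analytic section $h$ on their union, as follows. If $d(y)>\varepsilon$, take $V_y\subset\{d>\varepsilon\}$ and $h=f=\varphi$ on $V_y$. Otherwise take $V_y\subset\{d<2\varepsilon\}$ and $h$ with $|\varphi-h|\leq\eta$ on $V_y$. Since finite morphisms are closed, the set $V=\{x':U_1(x')\subset\bigcup V_y\}$ is an open neighborhood of $x$. The section $\Phi(h)$ is analytic on $V$, and there \eqref{contract} gives
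\[|\varphi-\Phi(h)|=|\Phi(\varphi)-\Phi(h)|\leq\lambda\eta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
By Proposition \ref{algebraic} and Lemma \ref{banach}(3), we may assume that $f\in H^0(X(v),\omega^\kappa)$ and that $(U_1-\alpha_1)^jf=0$ on $X(v)$ for large $j$. By Proposition \ref{extend} and descending induction on $j$, every $(U_1-\alpha_1)^jf$ with $j\geq0$ extends to $X$.
\end{proof}

\section{Families of overconvergent automorphic forms}

In this section points are rigid points. For an affinoid subdomain $\Sp A\subset\W$, Lemma \ref{banach}(1) and Corollary \ref{compact} provide a Fredholm series $\det(1-zU\mid M_A(v,w))$. Its value at $\kappa$ is determined by the dimensions of the generalized eigenspaces of $U$ in $M^{\dag\kappa}$. So it does not depend on $(v,w)$, and these series glue to a series $\mathcal P$ over $\W$. Let $\mathcal S\subset\W\times\A^1$ be its zero locus.

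We recall Coleman's spectral theory in the form of \cite[Theorems 3.3 and 4.6, \S5]{Bu2}. It applies to any compact operator on a direct summand of an orthonormalizable module over a reduced affinoid algebra. The space $\mathcal S$ is admissibly covered by \emph{charts} $\Sp A[z]/(R)$. Here $\Sp A\subset\W$ is a connected affinoid, and $R$ is a polynomial factor of $\mathcal P$ over $A$, prime to $\mathcal P/R$, with $R(0)=1$ and invertible leading coefficient. Put $R^*(z)=z^{\deg R}R(1/z)$. The kernel $\mathcal N_R$ of $R^*(U)$ on $M_A(v,w)$ is a finite projective $A$-module. Its fiber at $\kappa$ is the sum of the generalized eigenspaces of $U$ for the roots of $R^*$ at $\kappa$. The $\mathcal N_R$ glue to a coherent sheaf $\mathcal N$ on $\mathcal S$, with $z$ acting as $U^{-1}$.

By Corollary \ref{compact}, $\mathcal N_R$ is also the kernel of $R^*(U)$ on $M_A^\dag$. So it does not depend on $(v,w)$, and $\TT$ acts on $\mathcal N$. We define $\E$ as the relative spectrum of the $\OO_{\mathcal S}$-algebra generated by $\TT$ in $\mathcal End(\mathcal N)$, and $\Theta$ as the natural map. Over a chart, $\E$ is $\Sp\TT_R$, where $\TT_R$ is the image of $\TT\otimes A$ in $\operatorname{End}_A(\mathcal N_R)$.

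\begin{proof}[Proof of Theorem \ref{main}(1)--(3)]
The algebra $\TT_R$ is finite and torsion-free over the $n$-dimensional domain $A$. So $\E\ra\W$ is locally finite, and each irreducible component of $\Sp\TT_R$ surjects onto $\Sp A$. This gives (1). The $\TT_R$-module $\mathcal N_R$ is finite and faithful. By Nakayama's lemma, the points of $\Sp\TT_R$ over $\kappa$ are therefore the eigensystems in the fiber of $\mathcal N_R$ at $\kappa$. Since the charts cover $\mathcal S$, this gives (2). In the situation of (3), Theorem \ref{classical} shows that $\Theta_x$ occurs in a quotient of the finite-dimensional $\TT$-module $H^0(X,\omega^\kappa)\otimes\ov L$. So it occurs in this module.
\end{proof}

Call $\kappa\in\Z^n$ \emph{regular} if $k_1>\cdots>k_{n-1}$ and $k_{n-1}+k_n>n$. Let $\mathcal C\subset\E(\ov L)$ be the set of points of regular weight which satisfy \eqref{small}.

\begin{proposition}\label{dense}
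The set $\mathcal C$ is Zariski dense in $\E$. Moreover $\OO(\E)^{red}=\OO(\E_{red})$, and the functions bounded by $1$ form a compact subset of this ring.
\end{proposition}
\begin{proof}
An irreducible component $\E_0$ of $\E$ maps onto an irreducible component of $\mathcal S$. The latter is the zero locus of a Fredholm series \cite[\S4]{Co}, so its image in $\W$ is Zariski open and contains some $\kappa_0\in\Z^n$. Take a chart $\Sp\TT_R$ containing a point of $\E_0$ over $\kappa_0$. The $U_i$ are units of $\TT_R$, so their valuations on the chart are bounded by some $h\geq0$. The integral weights with $k_{n-1}+k_n-n>h$ and $k_j-k_{j+1}>h$ for $j\leq n-2$ are dense in $\kappa_0+(p-1)p^r\Z_p^n$ for every $r$. Hence they are Zariski dense in $\Sp A$. The points of the chart above them lie in $\mathcal C$, and are Zariski dense in it because each of its components is finite and surjective over $\Sp A$. So the closure of $\mathcal C$ contains $\E_0$.

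Since $\E$ is finite over $\W\times\A^1$, it is an increasing union of affinoids, each a relatively compact Weierstrass domain in the next. The restriction maps are compact, so Tychonoff's theorem gives the last assertion (cf.\ \cite[\S7.2]{BC}). Also $\OO(\E)\ra\OO(\E_{red})$ is surjective, by Kiehl's Theorem B.

It remains to see that an element $t$ of its kernel is nilpotent. The Iwahori invariants of an irreducible representation of $GL_n(\Q_p)$ have dimension at most $n!$. So the automorphic decomposition makes $H^0(X,\omega^\kappa)\otimes\ov L$ a direct sum of $\TT$-modules of dimension at most $n!$. On a chart as above, $t$ is nilpotent, and by Theorem \ref{classical} the fibers of $\mathcal N_R$ at a Zariski dense set of weights are subquotients of such sums. Hence $t^{n!}=0$ on this chart. The support of $t^{n!}$ is a union of irreducible components of $\E$, because all the $\TT_R$ are torsion-free. Each component meets a chart as above, so $t^{n!}=0$.
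\end{proof}

We use the following consequence of \cite{HT}. \emph{If $\kappa$ is regular and $\theta$ is an eigensystem in $H^0(X,\omega^\kappa)\otimes\ov L$, there is a continuous representation $\rho:\Gal(\ov\Q/F)\ra GL_n(\ov L)$ which is unramified at each good place $\mathfrak l$, with $\operatorname{tr}\rho(\mathrm{Frob}_{\mathfrak l})=\theta(T_{\mathfrak l})$ for the geometric Frobenius.} Indeed, $\theta$ comes from an automorphic representation of $G$ which is a holomorphic discrete series at infinity \cite{Ha}, cohomological for a weight which is regular at $\tau_0$. It transfers to a discrete, conjugate self-dual, regular algebraic representation of $GL_n(\A_F)$ \cite[Theorems VI.2.1 and VI.1.1]{HT}. The transfer is cuspidal by regularity and \cite{MW}, hence square integrable where $B$ ramifies. One applies \cite[Theorem C]{HT} to it or to its dual, according to the normalization.

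\begin{proof}[Proof of Theorem \ref{main}(4)]
By (3), each $x\in\mathcal C$ has such a representation $\rho_x$. Let $\Lambda\subset\OO(\E)^{red}$ be the ring of functions bounded by $1$. By Proposition \ref{dense}, evaluation is a homeomorphism of $\Lambda$ onto a closed subring of $\prod_{x\in\mathcal C}\ov L$. By (2) and subsection 4.1, $\Theta(T_{\mathfrak l})\in\Lambda$. The continuous map $\mathcal T=(\operatorname{tr}\rho_x)_{x\in\mathcal C}$ thus sends the Frobenius elements at good places into $\Lambda$. These elements are dense by Chebotarev's theorem, so $\mathcal T$ is a continuous pseudo-character with values in $\Lambda$. Finally, a continuous $n$-dimensional pseudo-character with values in $\ov L$ is the trace of a continuous semi-simple representation \cite[Theorem 1]{Ta}. This gives $\rho_x$ at every point.
\end{proof}

\begin{remark}\label{counter}
We show that (3) fails with the printed factor $p^{-in}$. This is not used above. Take $n=3$ and $\omega^\tau$ trivial, so that the printed operator is $p^{-5}U_2$. Write $c=k_1-k_2$.

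First, an eigenvector of $U_1$ and $U_2$ in $H^0(X(0),\omega^\kappa)$ satisfies
\begin{equation}\label{upper}
v_p(\alpha_2)\leq v_p(\alpha_1)+c+1.
\end{equation}
To see this, put $Wf=p^{-1-k_2}\sum_J\pi^*f(H/J)$. Here $J$ runs over the complements of $\Fil_1$ in $\Fil_2$, and the flag of $H/J$ consists of the images of $\Fil_1$ and $H[p]$. The proof of Lemma \ref{integral} shows that $W$ has norm at most $1$ for the supremum norm. Let $\Sigma$ be the sum over the $p+1$ choices of $\Fil_2$. Then $U_2=(\Sigma-1)W$ and $(\Sigma-1)^{-1}=p^{-1}\Sigma-1$. Also $W^2$ is $p^cU_1$ composed with a central Hecke operator, normalized to be an isometry. So $|p^cU_1f|\leq|Wf|\leq|p^{-1}U_2f|$ in supremum norm, which is \eqref{upper}.

The constant function has $(U_1,U_2)$-eigenvalues $(1,p)$. Since the components of a chart surject onto its base, every weight near $0$ carries a point with slopes $(0,1)$. Take $e=(p-1)p^r$ with $r$ large, $\kappa_0=(-e,0,2e)$ and $\kappa=(-1,1-e,2e)$. In the coordinates \eqref{product}, the map $\partial_2^{c+1}:M^{\dag\kappa}\ra M^{\dag\kappa_0}$ is the $(c+1)$-th derivative on $\ov N=\A^1$. It is surjective, as one can integrate on smaller discs and average over $\Gamma$. It commutes with $U_1$. By \eqref{commute} and the Riesz decomposition for $U$, there is therefore a point of weight $\kappa$ with slopes $(0,c+2)$. It satisfies \eqref{small} for the pair $(U_1,p^{-5}U_2)$. But a classical eigenform with these slopes vanishes on $X(0)$ by \eqref{upper}. It then vanishes near $X(0)$, and so on all of $X$ by the uniqueness of the fixed point in Proposition \ref{extend}.
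\end{remark}

\end{document}
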